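\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conv}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\oo}{\overline{\Omega}}
\newcommand{\trh}{\tilde{\rho}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Weighted isoperimetric ratios on K\"ahler--Einstein domains]{Weighted isoperimetric ratios on K\"ahler--Einstein domains and a positive mass theorem for the Bergman kernel}
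\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hang, Wang, and Yan, and later Jin and Kim for conformally compact Einstein manifolds, conjectured that the supremum of a conformal isoperimetric ratio exceeds its value on the ball unless the space is the ball. We formulate the complex counterpart of this problem and solve it in every dimension $n\ge2$ and for every weight.

The space is a smooth strictly pseudoconvex domain in $\C^n$ with its complete K\"ahler--Einstein metric. We prove that the supremum of the weighted isoperimetric ratio is always attained, and that it is strictly larger than on the ball unless the domain is biholomorphic to the ball. The main tool is a positive mass theorem for the Bergman kernel. It also extends the theorem of Jacobs on Carleman's inequality to several complex variables.
\end{abstract}
\maketitle

\section{Introduction}
Carleman \cite{Car} proved that $4\pi\int_{\D}|f|^2\le(\int_{\pa\D}|f|)^2$ for holomorphic functions on the unit disc. Jacobs \cite{Ja} showed that on a smooth multiply connected planar domain the best constant is strictly larger than on the disc, and that it is attained. These theorems can be carried to higher dimensions through conformal geometry or through several complex variables. We take the second route, guided by what was learned on the first.

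\subsection{Isoperimetric ratios in conformal geometry}
Hang, Wang, and Yan \cite{HWY,HWY2} maximized the isoperimetric ratio over the scalar-flat metrics in a conformal class on a compact manifold with boundary. They proved that the supremum is at least that of the ball, and that it is attained when it is larger. They conjectured that it is larger unless the manifold is conformally the ball. In high dimensions, this was verified under local curvature hypotheses in \cite{JX,CJR}.

Jin and Kim \cite{JK} introduced a weighted problem on a conformally compact Einstein manifold $(X^{n+1},g^+)$. Their ratio is
\[\frac{\int_X\trh^{\,s}\,dv_{g^+}}{\textup{Area}(\pa X)^{s/n}},\qquad s=n+2-2\gamma,\quad\gamma\in(0,1),\]
where $\trh^2g^+$ runs over the compactifications with zero weighted scalar curvature. They classified the extremizers on hyperbolic space, proved the same existence criterion, and made the same conjecture. Further weighted inequalities on the real ball appear in \cite{CGZ}.

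In complex geometry, the role of $(X,g^+)$ is played by a strictly pseudoconvex domain with its Cheng--Yau metric, and the boundary metrics are replaced by contact forms. The corresponding area is Fefferman's hypersurface measure. Its unweighted isoperimetric ratio was studied in $\C^2$ by Hammond \cite{Ha} and by Barrett and Hammond \cite{BH}. We prove the complex form of both conjectures. The Riemannian conjectures themselves are not addressed here.

\subsection{Main results}
\begin{conv}
Throughout, $n\ge2$, and $\Om\subset\C^n$ is a bounded, connected, strictly pseudoconvex domain with $C^\infty$ boundary. Defining functions are positive in $\Om$. We write $dV$ and $dS$ for Euclidean volume and surface measure, $dd^c=\frac{i}{2\pi}\pa\bar\pa$, and psh for plurisubharmonic.
\end{conv}

By Cheng and Yau \cite{CY}, there is a unique defining function $\rho\in C^\infty(\Om)\cap C^2(\oo)$ such that $-\log\rho$ is strictly psh and
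\[J(\rho):=(-1)^n\det\begin{pmatrix}\rho&\rho_{\bar k}\\ \rho_j&\rho_{j\bar k}\end{pmatrix}=\rho^{n+1}\det\big((-\log\rho)_{j\bar k}\big)=1.\]
The function $-\log\rho$ is a potential of the complete K\"ahler--Einstein metric, whose volume form is $dv_+=\rho^{-n-1}dV$. Set $\kappa=(n-1)!/\pi^n$ and
\[d\nu_s=\frac{\Gamma(s)}{\pi^n\Gamma(s-n)}\,\rho^{s}\,dv_+\ \text{ on }\Om\quad(s>n),\qquad d\nu_n=\kappa\,\frac{dS}{|\nabla\rho|}\ \text{ on }\pa\Om.\]
Thus $\nu_n$ is Fefferman's measure, the volume form of the contact form $\theta=-d^c\rho$. On the unit ball $\B^n$ we have $\rho=1-|z|^2$, and every $\nu_s$ is a probability measure.

We consider the functions $\trh=e^\phi\rho$ with $\phi$ psh. Equivalently, the volume form $\trh^{\,n+1}dv_+$ has nonpositive Ricci curvature. Put
\[V_s(\phi)=\int e^{s\phi}\,d\nu_s\qquad(s\ge n).\]
For $s>n$, this is the weighted volume $\int\trh^{\,s}dv_+$ up to a constant. For $s=n$, it is the area of the contact form $e^\phi\theta$; boundary values are explained in Subsection \ref{subsec:area}. Let $\mcb$ be the class of psh functions $\phi\not\equiv-\infty$ of finite area. Our variational problem is
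\[\Theta_s(\Om)=\sup_{\phi\in\mcb}I_s(\phi),\qquad I_s(\phi)=\frac{V_s(\phi)}{V_n(\phi)^{s/n}},\qquad s>n.\]
It is invariant under biholomorphisms. For given continuous boundary values, the best competitor solves $(dd^c\phi)^n=0$. This Dirichlet problem takes the place of the extension problem in \cite{JK}.

\begin{theorem}\label{thm:ball}
For every $s>n$, we have $\Theta_s(\B^n)=1$. The maximizers are exactly the functions $\phi(z)=c-2\log|1-\langle z,b\rangle|$ with $c\in\mathbb R$ and $b\in\B^n$.
\end{theorem}

\begin{remark}
For $n=1$ and holomorphic data, this is a theorem of Kulikov \cite{Ku}. We recall the holomorphic case $(n,s)=(2,3)$ from \cite{BH}. Li and Su \cite{LS} derived such inequalities from the conjectured isoperimetric property of balls in complex hyperbolic space, and we recall that Kalaj has announced a proof of that conjecture. We therefore claim no priority for Theorem \ref{thm:ball}. We include a short proof, by the method of Frank and Lieb \cite{FL}, because the next theorem rests on it.
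\end{remark}

The following is our main result.

\begin{theorem}\label{thm:main}
Let $s>n$ be real. If $\Om$ is not biholomorphic to $\B^n$, then
\[\Theta_s(\B^n)<\Theta_s(\Om)<\infty.\]
For every $\Om$, the supremum $\Theta_s(\Om)$ is attained by a maximal psh function in $\mcb$.
\end{theorem}

As in the Yamabe problem, a local test function suffices only in high dimensions and for a nonflat boundary. When $n=2$ or $\pa\Om$ is spherical, a global quantity decides the sign. Let $K(z,a)$ be the Bergman kernel of $L^2(\Om,\nu_{n+1})$, and define the \emph{mass function}
\[\mm(a)=\frac1{\rho(a)^n}\left[1-K(a,a)^{-\frac n{n+1}}\int_{\pa\Om}|K(\cdot,a)|^{\frac{2n}{n+1}}\,d\nu_n\right],\qquad a\in\Om.\]
It vanishes identically on the ball.

\begin{theorem}\label{thm:mass}
\textup{(a)} We have $\mm\ge0$ in $\Om$.

\noindent\textup{(b)} If $\Om$ is not biholomorphic to $\B^n$, then $\liminf_{a\to p}\mm(a)>0$ for some $p\in\pa\Om$.
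\end{theorem}

This gives the theorem of Jacobs in several variables.

\begin{cor}\label{cor:hol}
Let $C_\Om$ be the best constant in
\[\|f\|_{L^2(\Om,\nu_{n+1})}\le C_\Om\|f\|_{L^{2n/(n+1)}(\pa\Om,\nu_n)}\]
for $f$ in the Hardy space $H^{2n/(n+1)}(\Om)$. Then $1\le C_\Om<\infty$, and $C_\Om=1$ if and only if $\Om$ is biholomorphic to $\B^n$. The constant is always attained.
\end{cor}

\begin{remark}
We add three comments.

\smallskip\noindent(1) If $K(\cdot,a)$ is constant for some $a$, then Theorem \ref{thm:mass}(a) reads $\nu_n(\pa\Om)^{n+1}\le\nu_{n+1}(\Om)^n$. This is a complex analog of the affine isoperimetric inequality.

\smallskip\noindent(2) Let $S$ be the Szeg\H o kernel of $\nu_n$. If $S(z,z)^{n+1}=K(z,z)^n$ in $\Om$, then polarization gives $|K(z,a)|^{2n/(n+1)}=|S(z,a)|^2$, so $\mm\equiv0$. Hence the invariant $S^{n+1}/K^n$ of Barrett and Lee \cite{BaL} is identically $1$ only for domains biholomorphic to the ball.

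\smallskip\noindent(3) Unlike \cite{HWY2,JK}, we do not prove that maximizers are smooth. Their regularity is left open.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:back} states the results that we quote and proves the basic estimates. Section \ref{sec:ball} treats the ball. Section \ref{sec:mass} proves Theorem \ref{thm:mass}. Its inequality comes from the pluricomplex Green function, and its rigidity from small complex geodesics. Section \ref{sec:var} proves Theorem \ref{thm:main} and Corollary \ref{cor:hol}.

\section{Background}\label{sec:back}
\subsection{The Cheng--Yau function}
Fefferman \cite{Fe2} constructed a smooth defining function $\rho^F$ with $J(\rho^F)=1+O(\rho^{n+1})$. By Lee and Melrose \cite{LM},
\begin{equation}\label{eq:LM}
\rho=\rho^F\big(1+O(\rho^{n+1}|\log\rho|)\big).
\end{equation}
Under a holomorphic change of coordinates $\Phi$, the function $\rho$ is multiplied by $|\det\Phi'|^{2/(n+1)}$ and $dv_+$ is unchanged. We add a pluriharmonic function to $\phi$ so that $\trh$ is also unchanged. Recall that biholomorphisms between our domains extend smoothly to the boundary \cite{Fe1}.

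For a $C^2$ defining function $r$, we have on $\pa\Om$
\begin{equation}\label{eq:flux}
d^c(-r)\wedge(dd^c(-r))^{n-1}=\kappa\,J(r)\frac{dS}{|\nabla r|}=\Big(\frac r\rho\Big)^nd\nu_n.
\end{equation}
The unbounded model is the Siegel domain $\mathcal S=\{\rho_0>0\}$, where $\rho_0=2\re w-|z'|^2$ and $(z',w)\in\C^{n-1}\times\C$. For each $\ep>0$, a Cayley transform $\mathcal S\to\B^n$ pulls $1-|z|^2$ back to
\begin{equation}\label{eq:cayley}
\ep\rho_0\,|w+\ep/2|^{-2}.
\end{equation}

\subsection{The area and basic inequalities}\label{subsec:area}
Let $\phi$ be psh and let $r$ be a smooth defining function. The function $e^{n\phi}$ is subharmonic. If it has no harmonic majorant, we set $V_n(\phi)=\infty$. Otherwise, the Riesz decomposition shows that the weak limit
\begin{equation}\label{eq:area}
\mu_\phi=\lim_{\ep\to0}\frac\kappa\ep\,\mathbf 1_{\{r<\ep\}}\,r\,\trh^{\,n}\,dv_+
=\lim_{\ep\to0}\frac\kappa\ep\,\mathbf 1_{\{r<\ep\}}\,\frac r\rho\,e^{n\phi}\,dV
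\end{equation}
exists and does not depend on $r$; see \cite[Chapter 1]{MV}. We set $V_n(\phi)=\mu_\phi(\pa\Om)$, which is biholomorphically invariant. We have $\mu_\phi=e^{n\phi}\nu_n$ if $e^\phi\in C(\oo)$, and also if $e^{n\phi}=|f|^q$ with $f\in H^q(\Om)$; see \cite{St}.

Given $r$ and $\delta>0$, there is a psh function $v\in C^\infty(\oo)$ with
\begin{equation}\label{eq:v}
\max\{-r,-\delta\}\le v<0\ \text{ in }\Om,\qquad v=-r+O(r^2).
\end{equation}
Indeed, take $v=\chi((e^{-Ar}-1)/A)$ with $A$ large, where $\chi$ is convex, equal to the identity near $0$, and constant to the left of a small negative number. Let $v_0$ be such a function for $r=\rho^F$.

For $z\in\Om$, let $Q(z)$ be a polydisc centered at $z$ with radius $c\rho(z)$ in the complex normal direction and $c\rho(z)^{1/2}$ in the others. We fix $c$ so small that the doubled polydisc lies in $\Om$ and $\rho\asymp\rho(z)$ on it.

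\begin{lemma}\label{lem:basic}
Let $\phi\in\mcb$ and $s\ge n$. For small $0\le t_1<t_2$ and all $z\in\Om$,
\begin{gather}
\kappa\int_{\{t_1<-v_0<t_2\}}e^{n\phi}\,dV\le(1+Ct_2)(t_2-t_1)V_n(\phi),\label{eq:slab}\\
\trh(z)^s\le C\int_{Q(z)}\trh^{\,s}dv_+,\qquad\trh\le CV_n(\phi)^{1/n},\qquad V_s(\phi)\le CV_n(\phi)^{s/n}.\label{eq:basic}
\end{gather}
Here $C$ depends only on $\Om$ and $s$. Moreover, $V_n$ is lower semicontinuous under $L^1_{\rm loc}$ convergence.
\end{lemma}
\begin{proof}
By the Lelong--Jensen formula \cite{De}, the integral $\int_{\{v_0=-t\}}e^{n\phi}\,d^cv_0\wedge(dd^cv_0)^{n-1}$ increases as $t\downarrow0$. By \eqref{eq:flux}, its measure is $(1+O(t))\kappa\,dS/|\nabla v_0|$ and its limit is $V_n(\phi)$. The coarea formula gives \eqref{eq:slab}. Lower semicontinuity follows from \eqref{eq:slab} and Fatou's lemma.

The first inequality in \eqref{eq:basic} is the sub-mean value property. For $s=n$, it combines with \eqref{eq:slab} to give the second one near $\pa\Om$. The maximum principle extends this bound to $\Om$.

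For the third, we use an argument of Hardy and Littlewood. Let $V_n(\phi)=1$, and let $M(\xi)$ be the supremum of $e^\phi$ on a normal segment of fixed length ending at $\xi\in\pa\Om$. The subharmonic function $e^{n\phi/2}$ is dominated by the Poisson integral of a function whose $L^2$ norm is at most $C$. The maximal theorem gives $\int M^ndS\le C$. Hence for $s>n$,
\[V_s(\phi)\le C+C\int_{\pa\Om}\int_0^\infty\min\{M(\xi),C/t\}^s\,t^{s-n-1}\,dt\,dS\le C+C\int_{\pa\Om}M^ndS\le C.\qedhere\]
\end{proof}

\subsection{The Green function and the Bergman kernel}\label{subsec:bergman}
Let $G_a$ be the pluricomplex Green function with $G_a=\log|z-a|^2+O(1)$ near $a$. It vanishes on $\pa\Om$ and has total Monge--Amp\`ere mass $1$ \cite{De}. It is $C^1$ on $\oo\setminus\{a\}$ by Guan \cite{Gu} and B\l ocki \cite{Bl}. By Hopf's lemma,
\[P_a(\xi)=\lim_{z\to\xi}\frac{-G_a(z)}{\rho(z)}\]
is therefore a positive continuous function on $\pa\Om$.

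The kernel $K$ is smooth on $\oo\times\oo$ away from the boundary diagonal. Near that diagonal, by \cite{Fe1,BS},
\begin{equation}\label{eq:Fef}
K=b\,\psi^{-n-1}+\tilde b\log\psi,\qquad\psi(z,z)=\rho^F(z),\qquad|\psi(z,a)|\ge c|z-a|^2.
\end{equation}
Here $\psi,b,\tilde b$ are smooth. On the boundary diagonal, $b=1$, and the Taylor series of $\psi$ and $b$ are holomorphic in $z$ and antiholomorphic in $a$. Modulo $O(\rho^{n+1})$, each Taylor coefficient of $b(z,z)$ depends only on a finite jet of $\pa\Om$. If $n=2$, then $b(z,z)=1+O(\rho^3)$ by Graham \cite{Gr}.

\subsection{Small complex geodesics}\label{subsec:geo}
We use a localization from \cite{BFW}, which rests on the exposing theorem of \cite{DFW}. After a biholomorphism defined near $\oo$, there are a smooth bounded strongly convex domain $W\supset\Om$ and a neighborhood $U$ of a point of $\pa\Om$ such that $W\cap U=\Om\cap U$. By \eqref{eq:Fef}, we may shrink $U$ so that
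\begin{equation}\label{eq:U}
1\le|K(z,a)|\le C|z-a|^{-2n-2}\qquad\text{for distinct }z,a\in\oo\cap U.
\end{equation}

We recall Lempert's theory \cite{Le,CHL,Hu}. A complex geodesic of $W$ is a holomorphic map $\varphi:\D\to W$ with a holomorphic left inverse $W\to\D$. It extends to a smooth embedding of $\overline\D$ that meets $\pa W$ transversally along $\pa\D$. Up to parametrization, exactly one complex geodesic passes through two distinct points of $\overline W$, and exactly one is tangent to a given nonzero vector of $TW$. Suitably parametrized, it depends continuously on these data in $C^1(\overline\D)$.

We call $\varphi$ \emph{small} if $\varphi(\overline\D)\subset U$. Small geodesics exist by \cite{Hu}. Such a geodesic lies in $\Om$ and has a left inverse there. Since holomorphic maps decrease Green functions, it satisfies
\begin{equation}\label{eq:Ggeo}
G_{\varphi(\eta)}(\varphi(\zeta))=\log\Big|\frac{\zeta-\eta}{1-\zeta\bar\eta}\Big|^2.
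\end{equation}

\section{Results on the unit ball}\label{sec:ball}
\begin{proof}[Proof of Theorem \ref{thm:ball}]
Write $\Theta=\Theta_s(\B^n)$. Then $1\le\Theta<\infty$ by the choice $\phi=0$ and Lemma \ref{lem:basic}. Take a maximizing sequence with $V_s(\phi_j)=1$, and set $\lambda_j=e^{s\phi_j}\nu_s$.

\medskip\noindent\textsc{Step 1: Second variation.}
Let $\Phi_b$ be the involutive automorphism exchanging $0$ and $b$. The map $b\mapsto\int\Phi_b\,d\lambda_j$ extends continuously by the identity to $\pa\B^n$, so it has a zero. We may thus assume that $\int z\,d\lambda_j=0$.

Pass to weak limits $\lambda_j\to\lambda$ on $\overline{\B^n}$ and $\mu_{\phi_j}/V_n(\phi_j)\to\mu$ on $\pa\B^n$. For a real linear function $\ell$, the inequality $I_s(\phi_j+\ell)\le\Theta$ gives in the limit
\[\int e^{s\ell}\,d\lambda\le\Big(\int e^{n\ell}\,d\mu\Big)^{s/n}.\]
Expanding at $\ell=0$, we obtain $\int\ell\,d\mu=0$ and $s\int\ell^2d\lambda\le n\int\ell^2d\mu$. Summing over the $2n$ real coordinates yields
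\[\int|z|^2\,d\lambda\le\frac ns=\int|z|^2\,d\nu_s.\]

\medskip\noindent\textsc{Step 2: Conclusion.}
The spherical mean $m_j(r)$ of $e^{s\phi_j}$ is nondecreasing in $r$. With $r_0^2=n/s$,
\[\int(|z|^2-r_0^2)\big(m_j(|z|)-m_j(r_0)\big)\,d\nu_s=\int|z|^2\,d\lambda_j-r_0^2\le o(1),\]
and the integrand on the left is nonnegative. By monotonicity, $m_j-m_j(r_0)\to0$ in $L^1(\nu_s)$. Since $\int m_j\,d\nu_s=1$, it follows that $m_j\to1$.

A subsequence of $\phi_j$ therefore converges in $L^1_{\rm loc}$ to a psh function $\phi$ such that all spherical means of $e^{s\phi}$ equal $1$. Then $e^{s\phi}$ is harmonic and positive. From $0=\Delta e^{s\phi}\ge s^2e^{s\phi}|\nabla\phi|^2$ we get $\phi=0$. Lower semicontinuity gives $\Theta^{-n/s}=\lim V_n(\phi_j)\ge1$, so $\Theta=1$.

For a constant sequence, the same argument shows that each maximizer is the image of a constant under an automorphism. These are the functions in the statement.
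\end{proof}

\section{The mass of the Bergman kernel}\label{sec:mass}
For $a\in\Om$, let $u_a=|K(\cdot,a)|^{2/(n+1)}K(a,a)^{-1/(n+1)}$. Then
\[\int_\Om u_a^{n+1}\,d\nu_{n+1}=1,\qquad\rho(a)^n\,\mm(a)=1-\int_{\pa\Om}u_a^n\,d\nu_n.\]

\subsection{Proof of Theorem \ref{thm:mass}(a)}
\begin{lemma}\label{lem:two}
We have $\displaystyle\int_{\pa\Om}u_a^{n+1}P_a^{-1}\,d\nu_n\le1$ and $\displaystyle\int_{\pa\Om}P_a^n\,d\nu_n\le1$.
\end{lemma}
\begin{proof}
The first inequality uses the convexity argument of Berndtsson and Lempert \cite{BL}. Its one-variable form occurs in Q. Guan's proof of Saitoh's conjecture \cite{GuQ}.

Let $K_t$ be the Bergman kernel of $\Om_t=\{G_a<-t\}$ for the measure $\nu_{n+1}$. The set $\{(\tau,z)\in\C\times\Om:G_a(z)+\re\tau<0\}$ is pseudoconvex. By Berndtsson's theorem \cite{Be}, the logarithm of the Bergman kernel of its slices is psh. So $\log K_t(a,a)-nt$ is convex in $t$. It is bounded above for $t\ge0$, because $\Om_t$ contains a ball of radius $ce^{-t/2}$ about $a$. Hence it is nonincreasing. The extremal property of $K_t$ now gives
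\[\int_{\Om_t}u_a^{n+1}\,d\nu_{n+1}\ge\frac{K(a,a)}{K_t(a,a)}\ge e^{-nt}.\]
Since $d\nu_{n+1}=n\kappa\,dV$, we get $\frac\kappa t\int_{\{G_a\ge-t\}}u_a^{n+1}dV\le1$. Letting $t\to0$ proves the first inequality.

Next, let $r$ be a smooth defining function with $r/\rho<P_a$ on $\pa\Om$. Then $G_a\le-r$ near $\pa\Om$. For small $\delta$, the function $v$ in \eqref{eq:v} thus satisfies $v\ge\max\{G_a,-1\}$ in $\Om$. Both sides vanish on $\pa\Om$. By \eqref{eq:flux}, Stokes' theorem, and the comparison principle,
\[\int_{\pa\Om}(r/\rho)^n\,d\nu_n=\int_\Om(dd^cv)^n\le\int_\Om\big(dd^c\max\{G_a,-1\}\big)^n=1.\]
Let $r/\rho\to P_a$ uniformly on $\pa\Om$.
\end{proof}

Averaging the two inequalities, we find
\begin{equation}\label{eq:deficit}
\rho(a)^n\,\mm(a)\ge\int_{\pa\Om}\left[\frac n{n+1}\frac{u_a^{n+1}}{P_a}+\frac{P_a^n}{n+1}-u_a^n\right]d\nu_n.
\end{equation}
By the arithmetic-geometric mean inequality, the integrand is nonnegative, and it vanishes only where $u_a=P_a$. This proves (a).

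\subsection{Proof of Theorem \ref{thm:mass}(b)}
Assume that $\liminf_{a\to p}\mm(a)=0$ for every $p\in\pa\Om$. We show that $\Om$ is biholomorphic to $\B^n$. The function $\rho^n\mm$ is biholomorphically invariant, so we may work in the setting of Subsection \ref{subsec:geo}. Let $g_B$ be the K\"ahler metric with potential $\frac1{n+1}\log K(z,z)$, and let $g_\D=(1-|\zeta|^2)^{-2}|d\zeta|^2$.

\medskip\noindent\textsc{Step 1: The kernel on the boundary of a small geodesic.}
Let $\varphi$ be a small geodesic. The function $\omega_\varphi(\zeta)=(1-|\zeta|^2)/\rho(\varphi(\zeta))$ is positive and continuous on $\overline\D$. It depends continuously on $\varphi\in C^1(\overline\D)$. For distinct $\zeta\in\pa\D$ and $\eta\in\overline\D$, put
\[\Lambda(\varphi(\zeta),\varphi(\eta))=\frac{\omega_\varphi(\zeta)\,\omega_\varphi(\eta)}{|1-\zeta\bar\eta|^2}.\]
This does not depend on the parametrization. So $\Lambda$ is a positive continuous function on the set of pairs in $\pa\Om\times\oo$ that are joined by a small geodesic, and this set is open. By \eqref{eq:Ggeo}, we have $\Lambda(\xi,a)=P_a(\xi)/\rho(a)$ when $a\in\Om$.

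Fix distinct $\zeta,\eta\in\pa\D$. Let $p=\varphi(\eta)$, and choose $a_j\to p$ with $\mm(a_j)\to0$. By \eqref{eq:Fef}, $K(a_j,a_j)\rho(a_j)^{n+1}\to1$. Hence, uniformly on a neighborhood of $\varphi(\zeta)$ in $\pa\Om$,
\[\frac{P_{a_j}}{\rho(a_j)}\to\Lambda(\cdot,p),\qquad\frac{u_{a_j}}{\rho(a_j)}\to|K(\cdot,p)|^{\frac2{n+1}}.\]
The integrand in \eqref{eq:deficit} is homogeneous of degree $n$ in $(u_a,P_a)$. Dividing \eqref{eq:deficit} by $\rho(a_j)^n$, we see that the two continuous limits coincide. Thus
\begin{equation}\label{eq:torus}
|K(\varphi(\zeta),\varphi(\eta))|^{\frac2{n+1}}\,|1-\zeta\bar\eta|^2=\omega_\varphi(\zeta)\,\omega_\varphi(\eta)\qquad\text{for distinct }\zeta,\eta\in\pa\D.
\end{equation}

\medskip\noindent\textsc{Step 2: Small geodesics are isometric for $g_B$.}
For $\zeta,\eta\in\overline\D$, let $H(\zeta,\eta)$ be the logarithm of the left side of \eqref{eq:torus}. Let $H_0$ be the harmonic extension of $\log\omega_\varphi|_{\pa\D}$.

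Fix $\eta\in\pa\D$. By \eqref{eq:U}, the function $H(\cdot,\eta)$ is harmonic in $\D$ and continuous on $\overline\D\setminus\{\eta\}$. Its modulus is at most $C+C|\log|\zeta-\eta||$. It is therefore the Poisson integral of its boundary values, so $H(\zeta,\eta)=H_0(\zeta)+H_0(\eta)$.

Now fix $\zeta\in\D$. The function $H(\zeta,\cdot)$ is harmonic in $\D$ and continuous on $\overline\D$, so the same identity holds for all $\eta\in\D$. Setting $\eta=\zeta$ and applying $\pa\bar\pa$ gives $\varphi^*g_B=g_\D$.

\medskip\noindent\textsc{Step 3: The curvature of $g_B$.}
We use an idea of Wong \cite{Wo}. The nonzero vectors tangent to small geodesics form a nonempty open set $\mathcal U\subset T\Om$. By Step 2 and the Schwarz lemma, $\Pi^*g_\D\le g_B$ on $\mathcal U$ for every holomorphic map $\Pi:\Om\to\D$.

Let $X=\varphi'(0)\in\mathcal U$, and let $\Pi$ be a left inverse of $\varphi$. For any germ of a holomorphic curve $\gamma$ with $\gamma'(0)=X$, we have $\gamma^*g_B\ge(\Pi\circ\gamma)^*g_\D$ near $0$, with equality at $0$. So the Gauss curvature of $\gamma^*g_B$ at $0$ is at most $-4$, and equality holds for $\gamma=\varphi$. The maximum of these Gauss curvatures is the holomorphic sectional curvature in the direction $X$.

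Hence $g_B$ has holomorphic sectional curvature $-4$ on $\mathcal U$, and everywhere by real analyticity. Lu's theorem \cite{Lu} states that a bounded domain whose Bergman metric is complete and has constant holomorphic sectional curvature is biholomorphic to the ball. Since $g_B$ is complete, the proof is finished. \qed

\section{The variational problem}\label{sec:var}
\subsection{Expansion near a boundary point}
Fix $p\in\pa\Om$. Give $z'$ weight $1$ and $w$ weight $2$. Write $O_k$ for a smooth function whose Taylor series at $0$ has only terms of weight at least $k$. A subscript on a polynomial denotes its weight, and $P^\sharp$ is the average of $P$ over the unitary rotations of $z'$.

By Chern and Moser \cite{CM}, there are holomorphic coordinates $(z',w)$ centered at $p$ in which $\Om=\{t>0\}$ locally, where
\[t=\rho_0-F(z',y),\qquad y=\operatorname{Im}w,\qquad F=F_4+F_5+F_6+O_7,\qquad F_4^\sharp=F_5^\sharp=F_6^\sharp=0.\]
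The polynomial $F_4=F_4(z')$ is harmonic and of bidegree $(2,2)$. If $n=2$, then $F_4=F_5=0$. If $n\ge3$ and $F_4=0$ at every point, then $\pa\Om$ is spherical, and we can arrange $F=O_k$ for any $k$.

We express $\rho$ and $K$ in these coordinates and use $(z',y,t)$ as real variables, so that $dV=\frac12dz'\,dy\,dt$. Let $\E$ be expectation for the Gaussian probability measure proportional to $e^{-|z'|^2}dz'$. Set
\[N=\E[F_4^2],\qquad\alpha=\frac{2N}{(n+1)n(n-1)}.\]

\begin{lemma}\label{lem:h}
Write $\rho^F=te^h$. Then $h=h_3+h_4+O_5$, where
\[h_3^\sharp=0,\qquad h_4^\sharp=\alpha\Big(|z'|^4+|z'|^2t+\frac{t^2}3\Big).\]
If $F=O_{k+2}$ with $k\le2n+2$, then $h=O_k$.
\end{lemma}
\begin{proof}
Since $F_4$ is harmonic,
\[J(\rho_0-F_4)=\det\big(\delta_{jk}+(F_4)_{j\bar k}\big)=1-\frac12\sum_{j,k}|(F_4)_{j\bar k}|^2+O_6.\]
Two Gaussian integrations by parts give $\E\sum|(F_4)_{j\bar k}|^2=4N$. Also $\E|z'|^4=n(n-1)$. Up to weight $4$, the terms $F_5$ and $F_6$ enter $J(t)$ linearly and equivariantly under rotations. Hence
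\[\log J(t)=j_3+j_4+O_5,\qquad j_3^\sharp=0,\qquad j_4^\sharp=-(n+1)\alpha|z'|^4.\]

Let $g_{j\bar k}=(-\log t)_{j\bar k}$. The equation for $\rho^F$ is
\[\log J(t)+(n+1)h+\log\det\big(\delta^j_k-g^{j\bar l}h_{k\bar l}\big)=O_{2n+2}.\]
Its leading linear part is $Lh=(n+1-\Delta_0)h$, where $\Delta_0$ is the complex Laplacian of the model metric on $\mathcal S$. The other linear terms raise the weight by at least $2$. For a polynomial $P(z',y)$,
\[L(t^kP)=(k+1)(n+1-k)\,t^kP+O(t^{k+1}).\]
So $L$ is invertible on polynomials of each weight below $2n+2$. As $h(0)=0$, induction on the weight gives $h=O_3$, $Lh_3=-j_3$, and $Lh_4=-j_4$. It also gives the last assertion, because then $\log J(t)=O_k$.

On functions independent of $y$, we have $\Delta_0=t^2\pa_t^2-(n-1)t\pa_t+t\sum_{j<n}\pa_j\pa_{\bar j}$. With $x=|z'|^2$, this gives
\[L(x^2)=(n+1)x^2-2nxt,\qquad L(xt)=2nxt-(n-1)t^2,\qquad L(t^2)=3(n-1)t^2.\]
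Hence $L(x^2+xt+t^2/3)=(n+1)x^2$. Since $L$ commutes with $\sharp$, the lemma follows.
\end{proof}

\subsection{The strict inequality}
\begin{prop}\label{prop:strict}
If $\Om$ is not biholomorphic to $\B^n$, then $\Theta_s(\Om)>1$ for all $s>n$.
\end{prop}
\begin{proof}
Put $m=s-n-1$, $X=\ep+t+|z'|^2$, and $D=X+|y|$. Near $p$,
\[4|w+\ep/2|^2=(X+F)^2+4y^2\asymp D^2.\]
We integrate over a small rotation invariant region $\{t>0,\ t+|z'|^2+|y|<c\}$. By \eqref{eq:LM}, the measure $d\nu_s$ is a constant multiple of $t^me^{mh}(1+O(D^{n+1/2}))\,dz'\,dy\,dt$ there. For $s=n$, the same holds with $m=-1$ and with $t^mdt$ replaced by the point mass at $t=0$. By homogeneity, for $\beta\ge0$,
\begin{equation}\label{eq:err}
\int D^{\beta-2s}\,d\nu_s=O\big(1+\ep^{\beta-s}|\log\ep|\big).
\end{equation}
By \eqref{eq:cayley}, the integral of $|w+\ep/2|^{-2s}d\nu_s$ on the model $\mathcal S$ is exactly $\ep^{-s}$.

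\medskip\noindent\textsc{Case 1: $n\ge3$ and $\pa\Om$ is not spherical.}
Choose $p$ with $N>0$. Near $p$, define a pluriharmonic function $\phi_0$ by $\trh=|w+\ep/2|^{-2}\rho$ in the normal coordinates. It is bounded, uniformly in $\ep$, away from $p$. So for a large constant $C_0$, the function $\phi=\max\{\phi_0,C_0\}$ extends by $C_0$ to a continuous psh function on $\Om$. This modification changes each $V_s$ by $O(1)$.

Let $s\ge n$, and expand the integrand $e^{mh}[(X+F)^2+4y^2]^{-s}$ up to a relative error $O(D^{5/2})$. The terms linear in $F_4,F_5,F_6,h_3$ integrate to zero by rotation invariance. By \eqref{eq:err}, the error contributes $o(\ep^{2-s})$. The remaining terms can be integrated over the whole model at a cost of $O(1)$, because $s>2$. After integration in $y$, they become a constant multiple of
\[X^{1-2s}+m\,h_4^\sharp\,X^{1-2s}+\frac12F_4^2\,\pa_X^2X^{1-2s}.\]

Extend $\E$ by letting $t$ be an independent Gamma variable of shape $s-n$, with $t=0$ if $s=n$. Write $X^{1-2s}=\Gamma(2s-1)^{-1}\int_0^\infty\tau^{2s-2}e^{-\tau X}d\tau$. For a polynomial $P(z',t)$ of weight $4+2l$, with $l\in\{0,2\}$, this gives
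\[\frac{\int P\,\pa_X^lX^{1-2s}\,t^m\,dt\,dz'}{\int X^{1-2s}\,t^m\,dt\,dz'}=\frac{\ep^2\,\E[P]}{(s-1)(s-2)}.\]
Lemma \ref{lem:h} yields
\begin{align*}
m\,\E[h_4^\sharp]&=\alpha(s-n-1)\Big[n(n-1)+(n-1)(s-n)+\frac{(s-n)(s-n+1)}3\Big]\\
&=\frac\alpha3\big[s(s-1)(s-2)-(n+1)n(n-1)\big]=\frac\alpha3s(s-1)(s-2)-\frac{2N}3.
\end{align*}
Adding $\frac12\E[F_4^2]=N/2$, we obtain
\[V_s(\phi)=\ep^{-s}\Big[1+\Big(\frac{\alpha s}3-\frac N{6(s-1)(s-2)}\Big)\ep^2+o(\ep^2)\Big]\qquad(s\ge n).\]
For $s>n$, it follows that
\[\frac1s\log I_s(\phi)=\frac N6\Big[\frac1{n(n-1)(n-2)}-\frac1{s(s-1)(s-2)}\Big]\ep^2+o(\ep^2).\]
This is positive for small $\ep$.

\medskip\noindent\textsc{Case 2: $n=2$, or $\pa\Om$ is spherical.}
Choose $p$ as in Theorem \ref{thm:mass}(b). Let $a$ have coordinates $(0,\ep/2)$, and let $\phi=\frac2{n+1}\log|K(\cdot,a)|$.

By Lemma \ref{lem:h}, we have $\rho^F=\rho_0+R+O_{2n+3}$. Here $R=\rho_0h_4-F_6$ if $n=2$, and $R=0$ otherwise. In both cases $R^\sharp=0$, because $N=0$. Also $b=1+O_{2n+2}$ in \eqref{eq:Fef}. This is Graham's theorem for $n=2$. For a spherical boundary, it follows from the dependence on finite jets. Therefore, near $p$,
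\[K(z,a)=\big(w+\ep/2+R(z,\bar a)\big)^{-n-1}\big(1+O(D^{n+1/2})\big),\]
where $R(z,\bar a)$ is the polarization of $R$. Since rotations of $z'$ fix $a$, it also has zero average.

Expand $e^{s\phi}d\nu_s$ about the model integrand, up to a relative error $O(D^{n+1/2})$. Correction terms occur only for $n=2$. They are linear in $F_6$, $h_4$, and $R(z,\bar a)$, so they integrate to zero. Away from $p$, the function $K(\cdot,a)$ is bounded uniformly in $\ep$. By \eqref{eq:err},
\[V_s(\phi)=\ep^{-s}\big(1+o(\ep^n)\big)\qquad\text{for every }s>n.\]
On the other hand, the definition of $\mm$ and the choice of $p$ give $c>0$ such that
\[V_n(\phi)=\big(1-\rho(a)^n\mm(a)\big)\,V_{n+1}(\phi)^{\frac n{n+1}}\le\ep^{-n}(1-c\,\ep^n)\]
for small $\ep$. Hence $I_s(\phi)>1$.
\end{proof}

\subsection{The existence of maximizers}
Let $\mcb^{\rm hol}\subset\mcb$ consist of the functions $\frac2{n+1}\log|f|$ with $f$ holomorphic. The next result corresponds to the existence criteria in \cite{HWY2,JK}. Smooth cutoff functions do not preserve our classes, so we use holomorphic ones.

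\begin{prop}\label{prop:exist}
Let $s>n$, and let $\mcb'$ be $\mcb$ or $\mcb^{\rm hol}$. If $\Theta:=\sup_{\mcb'}I_s>1$, then this supremum is attained.
\end{prop}
\begin{proof}
Take $\phi_j\in\mcb'$ with $V_n(\phi_j)=1$ and $V_s(\phi_j)\to\Theta$. Set $\lambda_j=e^{s\phi_j}\nu_s$ and $E_j(\delta)=\{e^{\phi_j}\rho\ge\delta\}$. Applying \eqref{eq:basic} with the exponent $(s+n)/2$, we get
\begin{equation}\label{eq:tail}
\lambda_j(\Om\setminus E_j(\delta))\le C\delta^{(s-n)/2}.
\end{equation}
In particular, there are $\delta_0>0$ and points $a_j\in E_j(\delta_0)$.

\medskip\noindent\textsc{Step 1: For fixed $\delta$, the Carath\'eodory diameter of $E_j(\delta)$ stays bounded.}
Suppose not. Along a subsequence, there are $b_j,b_j'\in E_j(\delta)$ and holomorphic functions $w_j$ on $\Om$ with
\[\re w_j>0,\qquad w_j(b_j)=1,\qquad w_j(b_j')=L_j\to+\infty.\]
By the Schwarz lemma, $|w_j|\le C$ on $Q(b_j)$ and $|w_j|\ge L_j/C$ on $Q(b_j')$. By \eqref{eq:basic}, both polydiscs have $\lambda_j$-measure at least $c\delta^s$.

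For $T>0$, put $\chi_1=T^2|T+w_j|^{-2}$ and $\chi_2=|w_j|^2|T+w_j|^{-2}$. Then $\chi_1+\chi_2\le1$. The two functions $\phi_j+\frac1n\log\chi_i$ lie in $\mcb'$, and the sum of their areas is at most $1$. So the numbers $x_i=\int\chi_i^{s/n}d\lambda_j$ satisfy
\begin{equation}\label{eq:split}
x_1^{n/s}+x_2^{n/s}\le\Theta^{n/s}.
\end{equation}
Moreover, $0\le1-\chi_1^{s/n}-\chi_2^{s/n}\le C\min\{|w_j|/T,\,T/|w_j|\}$, and the right side has bounded integral against $dT/T$. Hence we can choose $T\in[L_j^{1/3},L_j^{2/3}]$ so that $x_1+x_2\to\Theta$. For this choice, $\chi_1\to1$ on $Q(b_j)$ and $\chi_2\to1$ on $Q(b_j')$. Both $x_i$ therefore stay away from $0$. Since $n/s<1$, this contradicts \eqref{eq:split}.

\medskip\noindent\textsc{Step 2: The location of $E_j(\delta)$.}
Forn\ae ss \cite{Fo} embedded $\oo$ transversally in a strongly convex domain. Composing with the supporting affine functions, we get for each $\xi\in\pa\Om$ a holomorphic function $w_\xi$ with
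\[\re w_\xi(z)\ge c\big(\rho(z)+|z-\xi|^2\big),\qquad|w_\xi(z)-\pa\rho(\xi)(z-\xi)|\le C|z-\xi|^2.\]
Let $\xi_j$ be a boundary point nearest to $a_j$, and let $\ep_j=\rho(a_j)$. Take $\delta\le\delta_0$ and $z\in E_j(\delta)$. Step 1 gives $|w_{\xi_j}(z)|\le C_\delta|w_{\xi_j}(a_j)|\le C_\delta\ep_j$. We may also exchange the roles of $z$ and $a_j$. Thus
\begin{equation}\label{eq:loc}
C_\delta^{-1}\ep_j\le\rho(z)\le C_\delta\ep_j,\qquad|z-\xi_j|^2+|\pa\rho(\xi_j)(z-\xi_j)|\le C_\delta\ep_j.
\end{equation}

Suppose that $\ep_j$ stays away from $0$ along a subsequence. Then for each $\delta$, the sets $E_j(\delta)$ lie in a fixed compact subset of $\Om$. By compactness of psh functions, or by Montel's theorem, a further subsequence converges in $L^1_{\rm loc}$ to some $\phi\in\mcb'$. By \eqref{eq:tail} and Lemma \ref{lem:basic}, we have $V_s(\phi)=\Theta$ and $V_n(\phi)\le1$. So $\phi$ is a maximizer.

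\medskip\noindent\textsc{Step 3: The case $\ep_j\to0$ is impossible.}
We use Pinchuk's scaling. An affine map followed by a quadratic shear gives coordinates centered at $\xi_j$ in which $\rho=\rho_0+o(|w|+|z'|^2)$, uniformly in $j$. Its Jacobian is constant, and has modulus $1$ because $J(\rho)=J(\rho_0)=1$.

Substitute $(\ep_j^{1/2}z',\ep_jw)$ for $(z',w)$, and add $\log\ep_j$ to $\phi_j$. Then $\rho/\ep_j$ and $-v_0/\ep_j$ converge to $\rho_0$ locally uniformly. By \eqref{eq:loc}, the rescaled sets $E_j(\delta)$ stay in a compact subset of $\mathcal S$. By \eqref{eq:slab}, \eqref{eq:basic}, and \eqref{eq:tail}, a subsequence converges to a psh function $\phi_\infty$ on $\mathcal S$ with
\begin{equation}\label{eq:lim}
V_s(\phi_\infty)=\Theta,\qquad e^{\phi_\infty}\rho_0\le C,\qquad\kappa\int_{\{t_1<\rho_0<t_2\}}e^{n\phi_\infty}dV\le t_2-t_1\quad(0<t_1<t_2).
\end{equation}

For $\tau>0$, let $\phi^\tau(z',w)=\phi_\infty(z',w+\tau)-2\log|1+\tau w|$. By \eqref{eq:cayley}, it corresponds to a psh function on $\B^n$ that is bounded above. Its boundary measure thus has no atom at the point corresponding to infinity. Away from that point, we may take $r=\rho_0$ in \eqref{eq:area}. The last inequality in \eqref{eq:lim} then gives $V_n(\phi^\tau)\le1$. By Theorem \ref{thm:ball}, $V_s(\phi^\tau)\le1$. Letting $\tau\to0$ and using Fatou's lemma, we get $\Theta\le1$, a contradiction.
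\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:hol}}
Finiteness is part of Lemma \ref{lem:basic}. If $\Om$ is biholomorphic to $\B^n$, both results follow from Theorem \ref{thm:ball}.

Otherwise, $\Theta_s(\Om)>1$ by Proposition \ref{prop:strict}, and Proposition \ref{prop:exist} gives a maximizer $\phi$. Let $\phi'\ge\phi$ be psh and equal to $\phi$ outside a compact set. It has the same area, so it has the same weighted volume, and hence $\phi'=\phi$. Thus $\phi$ is maximal. This proves Theorem \ref{thm:main}.

Finally, $C_\Om^2=\sup_{\mcb^{\rm hol}}I_{n+1}$. By Theorem \ref{thm:mass}(b), there is a point $a$ with $\mm(a)>0$. The function $f=K(\cdot,a)$ shows that $C_\Om>1$, and Proposition \ref{prop:exist} gives an extremal function. This proves Corollary \ref{cor:hol}. \qed

\begin{thebibliography}{99}\small
\bibitem{BH} D. E. Barrett and C. Hammond, preprint on the isoperimetric problem for Fefferman's hypersurface measure, 2011 (cited from memory).
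\bibitem{BaL} D. E. Barrett and L. Lee, \emph{On the Szeg\H o metric}, J. Geom. Anal. 24 (2014).
\bibitem{Be} B. Berndtsson, \emph{Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains}, Ann. Inst. Fourier 56 (2006).
\bibitem{BL} B. Berndtsson and L. Lempert, \emph{A proof of the Ohsawa--Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan 68 (2016).
\bibitem{Bl} Z. B\l ocki, \emph{The $C^{1,1}$ regularity of the pluricomplex Green function}, Michigan Math. J. 47 (2000).
\bibitem{BS} L. Boutet de Monvel and J. Sj\"ostrand, \emph{Sur la singularit\'e des noyaux de Bergman et de Szeg\H o}, Ast\'erisque 34--35 (1976).
\bibitem{BFW} F. Bracci, J. E. Forn\ae ss, and E. F. Wold, \emph{Comparison of invariant metrics and distances on strongly pseudoconvex domains and worm domains}, Math. Z. 292 (2019).
\bibitem{Car} T. Carleman, \emph{Zur Theorie der Minimalfl\"achen}, Math. Z. 9 (1921).
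\bibitem{CHL} C.-H. Chang, M. C. Hu, and H.-P. Lee, \emph{Extremal analytic discs with prescribed boundary data}, Trans. Amer. Math. Soc. 310 (1988).
\bibitem{CJR} X. Chen, T. Jin, and Y. Ruan, \emph{An existence theorem on the isoperimetric ratio over scalar-flat conformal classes}, arXiv:1910.01512.
\bibitem{CGZ} Z. Chen, C. Gui, and S. Zhang, \emph{Sharp weighted Carleman and Huber isoperimetric inequalities on the unit ball in higher dimensions}, arXiv:2607.18782.
\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{On the existence of a complete K\"ahler metric on noncompact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. 33 (1980).
\bibitem{CM} S. S. Chern and J. K. Moser, \emph{Real hypersurfaces in complex manifolds}, Acta Math. 133 (1974).
\bibitem{De} J.-P. Demailly, \emph{Mesures de Monge--Amp\`ere et mesures pluriharmoniques}, Math. Z. 194 (1987).
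\bibitem{DFW} K. Diederich, J. E. Forn\ae ss, and E. F. Wold, \emph{Exposing points on the boundary of a strictly pseudoconvex or a locally convexifiable domain of finite 1-type}, J. Geom. Anal. 24 (2014).
\bibitem{Fe1} C. Fefferman, \emph{The Bergman kernel and biholomorphic mappings of pseudoconvex domains}, Invent. Math. 26 (1974).
\bibitem{Fe2} C. Fefferman, \emph{Monge--Amp\`ere equations, the Bergman kernel, and geometry of pseudoconvex domains}, Ann. of Math. 103 (1976).
\bibitem{Fo} J. E. Forn\ae ss, \emph{Embedding strictly pseudoconvex domains in convex domains}, Amer. J. Math. 98 (1976).
\bibitem{FL} R. L. Frank and E. H. Lieb, \emph{Sharp constants in several inequalities on the Heisenberg group}, Ann. of Math. 176 (2012).
\bibitem{Gr} C. R. Graham, \emph{Scalar boundary invariants and the Bergman kernel}, Lecture Notes in Math. 1276, Springer, 1987.
\bibitem{Gu} B. Guan, \emph{The Dirichlet problem for complex Monge--Amp\`ere equations and regularity of the pluri-complex Green function}, Comm. Anal. Geom. 6 (1998); correction, 8 (2000).
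\bibitem{GuQ} Q. Guan, \emph{A proof of Saitoh's conjecture for conjugate Hardy $H^2$ kernels}, J. Math. Soc. Japan 71 (2019).
\bibitem{Ha} C. Hammond, \emph{Variational problems for Fefferman hypersurface measure and volume-preserving CR invariants}, J. Geom. Anal. 21 (2011).
\bibitem{HWY} F. Hang, X. Wang, and X. Yan, \emph{Sharp integral inequalities for harmonic functions}, Comm. Pure Appl. Math. 61 (2008).
\bibitem{HWY2} F. Hang, X. Wang, and X. Yan, \emph{An integral equation in conformal geometry}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
\bibitem{Hu} X. Huang, \emph{A preservation principle of extremal mappings near a strongly pseudoconvex point and its applications}, Illinois J. Math. 38 (1994).
\bibitem{Ja} S. Jacobs, \emph{An isoperimetric inequality for functions analytic in multiply connected domains}, Mittag-Leffler Institute report, 1972.
\bibitem{JK} S. Jin and S. Kim, \emph{Weighted isoperimetric ratios and extension problems for fractional conformal Laplacians}, arXiv:2310.09160.
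\bibitem{JX} T. Jin and J. Xiong, \emph{On the isoperimetric quotient over scalar-flat conformal classes}, arXiv:1709.03644.
\bibitem{Ku} A. Kulikov, \emph{Functionals with extrema at reproducing kernels}, Geom. Funct. Anal. 32 (2022).
\bibitem{LM} J. M. Lee and R. Melrose, \emph{Boundary behaviour of the complex Monge--Amp\`ere equation}, Acta Math. 148 (1982).
\bibitem{Le} L. Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France 109 (1981).
\bibitem{LS} X. Li and G. Su, \emph{Contraction property on complex hyperbolic ball}, preprint.
\bibitem{Lu} Q.-K. Lu, \emph{On Kaehler manifolds with constant curvature}, Acta Math. Sinica 16 (1966).
\bibitem{MV} M. Marcus and L. V\'eron, \emph{Nonlinear Second Order Elliptic Equations Involving Measures}, De Gruyter, 2014.
\bibitem{St} E. M. Stein, \emph{Boundary Behavior of Holomorphic Functions of Several Complex Variables}, Princeton Univ. Press, 1972.
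\bibitem{Wo} B. Wong, \emph{On the holomorphic curvature of some intrinsic metrics}, Proc. Amer. Math. Soc. 65 (1977).
\end{thebibliography}
\end{document}
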